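\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ba}{{\mathbb B}}
\newenvironment{pf}{\par\noindent\textbf{Proof.} }{\hfill$\square$\par\medskip}

\title{Non-uniqueness in Magnetic Resonance Electrical Impedance Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Magnetic resonance electrical impedance tomography (MREIT) seeks the conductivity of a body from one component $B_z$ of the magnetic fields of injected currents. In the planar model two suitable currents suffice, and it has long been asked whether the same is true in three dimensions. We prove that no finite collection of currents suffices, even for smooth isotropic conductivities that are known near the boundary, and even if all boundary voltages and currents are recorded. Given finitely many disjoint balls, a single set of data is compatible with every choice of axially symmetric conductivities in these balls, and hence with every image at a prescribed resolution. For two currents, uniqueness can be destroyed by changing any given conductivity in an arbitrarily small set, by a factor bounded by an absolute constant. The main step shows that a smooth isotropic coating can turn any finite family of potentials exactly into zonal harmonic polynomials.
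\end{abstract}

\section{Introduction}

In Electrical Impedance Tomography (EIT) all measurements are taken on the surface of a body, and the conductivity depends on them in an exponentially unstable way \cite{Man}. Hybrid methods avoid this instability by adding interior data. One source of such data is Magnetic Resonance Imaging, which can detect the magnetic field of a current passed through the body \cite{Joy}.

If all three components of this field are measured, Amp\`ere's law gives the current density $J$. This is the setting of Current Density Impedance Imaging (CDII), where the magnitude of one current already determines the conductivity \cite{NTT}. A scanner, however, sees only the component $B_z$ along its own axis. The other components require rotating the subject inside the magnet, which is impractical for patients. For this reason much of the work on imaging with interior currents has used $B_z$ alone \cite{SYWK, IO}, under the name Magnetic Resonance Electrical Impedance Tomography (MREIT). We refer to \cite{SW} for a survey.

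Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain with isotropic conductivity $\sigma$, and let the $x_3$-axis be the axis of the scanner. A voltage or current applied on $\partial\Omega$ creates a potential $u$ and a current density $J$ with
\[
\nabla\cdot(\sigma\nabla u)=0,\qquad J=-\sigma\nabla u\quad\hbox{in }\Omega .
\]
Extend $J$ by zero. In suitable units the Biot--Savart law reads
\begin{equation}\label{BS}
B_z=\frac{1}{4\pi|x|}*(\partial_1J_2-\partial_2J_1).
\end{equation}
In particular
\begin{equation}\label{harm}
\Delta B_z=\partial_1\sigma\,\partial_2u-\partial_2\sigma\,\partial_1u\quad\hbox{in }\Omega .
\end{equation}
The inverse problem is to recover $\sigma$ from the functions $B_z$ of a few currents, usually two.

For CDII, local stability was obtained by Montalto and Stefanov \cite{MS} and by Montalto and Tamasan \cite{MT}. Lopez and Moradifam asked whether conductivities that are far apart can produce nearly the same data, and excluded this as follows.

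\begin{theorem}[\cite{LM}]
In dimension two or three, let $\sigma,\tilde\sigma$ have currents $J,\tilde J$ generated by the same boundary voltage. Assume a priori $C^2$ bounds on the conductivities, positive upper and lower bounds on $\sigma,\tilde\sigma,|J|,|\tilde J|$, and the geometric conditions of \cite{LM} on the level sets of $u$. Then
\[
\|\sigma-\tilde\sigma\|_{L^1(\Omega)}\le C\,\big\||J|-|\tilde J|\big\|_{L^\infty(\Omega)}^{1/4},
\]
with $C$ independent of $\tilde\sigma$.
\end{theorem}

For MREIT the theory is mainly two-dimensional. When nothing depends on $x_3$, the function $B_z$ determines $J$, and two suitably placed pairs of electrodes determine $\sigma$ up to a constant factor \cite{KPSW,SW}. One current is enough in that model if $\sigma$ is known near the boundary \cite{SSL}. Convergence of the harmonic $B_z$ algorithm, which is based on \eqref{harm}, is studied in \cite{LSSW,GH,SSL}. Uniqueness in three dimensions is stated as an open problem by Seo and Woo \cite{SW}. The familiar ambiguities, namely $\sigma\mapsto c\sigma$ and, for one current, $\sigma\mapsto\sigma/\phi'(u)$, disappear when the boundary voltage is known.

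It is therefore natural to ask whether some arrangement of finitely many electrodes determines every three-dimensional conductivity. We show that none does. Fix any finite collection of experiments and any finite family of disjoint closed balls in $\Omega$. Let $\gamma$ be a smooth positive function on these balls which is symmetric about the vertical axis of each ball. We construct smooth conductivities $\sigma_\gamma$ such that
\[
\begin{gathered}
\sigma_\gamma=\gamma\ \hbox{ in the balls, while}\\
\hbox{every $B_z$ and all boundary voltages and currents are independent of $\gamma$.}
\end{gathered}
\]
The precise statement is Theorem \ref{main}. The balls may fill almost all of $\Omega$, so one set of noiseless data can be consistent with essentially arbitrary images (Corollary \ref{pictures}). For two currents we also show that any conductivity loses uniqueness after a change in an arbitrarily small set, with contrast bounded by an absolute constant (Theorem \ref{contrast}). Remark \ref{scope} describes the limits of these results.

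The starting observation is elementary: the right side of \eqref{harm} vanishes wherever $\sigma$ and $u$ are symmetric about the same vertical axis. The difficulty is that the body and the electrodes have no symmetry. Making all the potentials exactly symmetric in a ball imposes infinitely many nonlinear conditions on one scalar coefficient. Nor can the current be switched off in the ball, because of unique continuation. We solve this exact control problem in Theorem \ref{normal}. A companion result, Theorem \ref{cloak}, hides any axially symmetric inclusion exactly from the resulting fields.

Several ideas come from earlier work. Briane, Milton and Nesi \cite{BMN}, Capdeboscq \cite{Cap}, and Alberti, Bal and Di Cristo \cite{ABD} used homogenization and high contrast to show that, in three dimensions, boundary data cannot prevent zeros of Jacobians or gradients. Our approximate constructions use the same tools, together with the blow-up of small balls from cloaking theory \cite{GLU,KSVW}. Proposition \ref{approxcloak} is essentially the isotropic approximate cloak of \cite{GKLU}. Radial coatings that are invisible to finitely many harmonics were introduced in \cite{AKLL}. The passage from approximate to exact control is a quadratic iteration on shrinking domains, in the manner of Kolmogorov and Moser \cite{Mos}. It is made possible here by an explicit solution of the linearized problem (Lemma \ref{operators}), and by placing each correction in a new shell where the conductivity is still constant.

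Section 2 contains the approximate constructions, and Section 3 makes them exact. The main results are stated and proved in Section 4.

\section{Approximate control of the potentials}

A \emph{smooth conductivity} is a positive function in $C^\infty(\overline\Omega)$. In intermediate steps we also use \emph{tensor conductivities}, that is, bounded measurable symmetric matrix functions which are uniformly positive definite. The following definition covers the usual boundary models.

\begin{definition}\label{exp}
An \emph{experiment} consists of a closed subspace $V$ with $H^1_0(\Omega)\subset V\subset H^1(\Omega)$, a function $f\in H^1(\Omega)$, a bounded linear functional $\ell$, and a bounded, symmetric, nonnegative bilinear form $b$ on $H^1(\Omega)$. We require that $\ell$ and $b$ depend only on traces on $\partial\Omega$, and that $\int_\Omega|\nabla v|^2+b(v,v)$ be coercive on $V$. The \emph{potential} for a conductivity $\sigma$ is the unique $u\in f+V$ such that
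\begin{equation}\label{weak}
\int_\Omega\sigma\nabla u\cdot\nabla v\,dx+b(u,v)=\ell(v)\qquad\hbox{for all }v\in V.
\end{equation}
\end{definition}

A prescribed voltage corresponds to $V=H^1_0(\Omega)$. For a prescribed current $g$ of mean zero, take $V=H^1(\Omega)$, $\ell(v)=\int_{\partial\Omega}gv$, and the form $b_0(u,v)=\int_{\partial\Omega}u\int_{\partial\Omega}v$, which only fixes the additive constant. For the electrode model of \cite{SW}, let $V$ consist of the functions that are constant on each of two electrodes $E^\pm$, with $b=b_0$ and $\ell(v)=I(v|_{E^+}-v|_{E^-})$. Contact impedances add a further nonnegative term to $b$.

Given $N$ experiments, possibly with different $V$ and $b$, we write $U[\sigma]=(u_1,\dots,u_N)$ for their potentials. Let $P_j$ be the Legendre polynomials, and let
\[
Z_j(x)=|x|^jP_j(x_3/|x|),\qquad Z=(Z_1,\dots,Z_N),\qquad Z_0=1,
\]
be the zonal harmonic polynomials. A function is \emph{axisymmetric} if it is invariant under rotations about the $x_3$-axis. We write $\Ba(p,r)$ for open balls and $\Ba_r=\Ba(0,r)$.

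Fix a smooth conductivity $\sigma_0$, points $p_1,\dots,p_M$, radii $\rho_1,\dots,\rho_M$, and $T>1$ such that the balls $\Ba(p_i,T\rho_i)$ have disjoint closures contained in $\Omega$. For $0<t\le T$ put
\[
D_t=\bigcup_{i=1}^M\Ba(p_i,t\rho_i),\qquad Z^*(x)=Z(x-p_i)\quad\hbox{for }x\in\Ba(p_i,T\rho_i).
\]

We shall use the following known result from homogenization.

\begin{theorem}[\cite{MaS,JKO}]\label{hom}
Let $A$ be a tensor conductivity on a spherical shell $G$. There are scalar conductivities $\gamma_k$, with positive upper and lower bounds independent of $k$, such that $\gamma_k\nabla v_k\rightharpoonup A\nabla v$ in $L^2(G)$ whenever $v_k\rightharpoonup v$ in $H^1(G)$ and $\nabla\cdot(\gamma_k\nabla v_k)=0$.

If $A$ has a radial eigenvalue $\alpha$ and a double tangential eigenvalue $\beta\ge\alpha$, both continuous functions of the radius, then the $\gamma_k$ can be taken radial.
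\end{theorem}

The first part is the density theorem of Marino and Spagnolo, combined with the convergence of fluxes under $G$-convergence \cite[Chapter 5]{JKO}. The second is the layering formula. One alternates, in thin layers of equal width, the values $\beta\pm\sqrt{\beta^2-\alpha\beta}$, whose harmonic and arithmetic means are $\alpha$ and $\beta$.

If $A$ is replaced by $\gamma_k$ in finitely many disjoint shells, the potentials converge weakly in $H^1$ to those of $A$. Indeed they are bounded, and every weak limit satisfies \eqref{weak} for $A$. The same holds for conductivities that converge almost everywhere with uniform upper and lower bounds.

The next lemma has no analogue on the circle. It is the step that separates three dimensions from two.

\begin{lemma}\label{rearrange}
Let $F,g\colon S^2\to\R^N$ be continuous, and suppose that the image of $F$ lies in no affine hyperplane. There is $c\in\R^N$ with the following property. For every sufficiently small $\kappa>0$ there are smooth diffeomorphisms $\phi_k$ of $S^2$, isotopic to the identity, such that $F\circ\phi_k\to c+\kappa g$ weakly-$*$ in $L^\infty$.
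\end{lemma}

\begin{pf}
Choose $y_0,\dots,y_N$ such that the points $F(y_l)$ are the vertices of a nondegenerate simplex, and let $c$ be its barycenter. For small $\kappa$ we have $c+\kappa g=\sum_l\theta_lF(y_l)$, with continuous $\theta_l>0$ and $\sum_l\theta_l=1$.

Divide $S^2$, up to a null set, into open cells $\omega$ of diameter less than $1/k$. Divide each cell into open pieces of areas $\int_\omega\theta_l$, labelled by $l=0,\dots,N$. By Vitali's theorem there are finitely many disjoint closed discs, each contained in one piece, which cover $S^2$ except for a set of area less than $1/k$. The indicator function of the union of the discs with label $l$ tends weakly-$*$ to $\theta_l$.

On a connected surface, the diffeomorphisms isotopic to the identity act transitively on ordered tuples of distinct points. Choose one which sends the center of each disc with label $l$ to within distance $1/k$ of $y_l$. Precede it by an isotopy, supported in slightly larger disjoint discs, which shrinks each disc sufficiently towards its center. The composition $\phi_k$ maps every disc with label $l$ to within distance $2/k$ of $y_l$. Hence $F\circ\phi_k\to\sum_l\theta_lF(y_l)$ weakly-$*$.
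\end{pf}

\begin{proposition}\label{approx}
Suppose that the components of $U[\sigma_1]$ are linearly independent modulo constants, for some smooth conductivity $\sigma_1$ equal to $\sigma_0$ outside $D_T$. Let $0<t<T$ and $\varepsilon>0$. Then there are $\kappa>0$ and a smooth conductivity $\sigma$, constant on $D_t$ and equal to $\sigma_0$ outside $D_T$, such that
\[
\|\nabla(\kappa^{-1}U[\sigma]-Z^*)\|_{L^2(D_t)}<\varepsilon .
\]
\end{proposition}

\begin{pf}
Fix $s\in(t,T)$. By the potential \emph{with $D_r$ insulated} we mean the function in $f+V$ which is harmonic in $D_r$ and satisfies \eqref{weak} with the integral taken over $\Omega\setminus D_r$. It exists and is unique, because the Dirichlet integral of a harmonic extension into a ball is bounded by a constant times the Dirichlet integral of the function on a surrounding shell. By scaling, the constant is uniform as $r\to0$.

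\emph{Step 1.} Let $U^\delta$ be the potentials for $\sigma_1$ with $D_\delta$ insulated. For each experiment, the difference $d=u^\delta-u$ between the insulated and the original potential satisfies
\[
\int_{\Omega\setminus D_\delta}\sigma_1\nabla d\cdot\nabla v+b(d,v)=\int_{D_\delta}\sigma_1\nabla u\cdot\nabla v,\qquad v\in V.
\]
Take $v$ equal to $d$ outside $D_\delta$ and harmonic inside. This gives $\|\nabla d\|_{L^2(\Omega\setminus D_\delta)}\le C\|\nabla u\|_{L^2(D_\delta)}\to0$. We may therefore fix $\delta<s$ such that the components of $U^\delta$ are linearly independent modulo constants in the connected set $\Omega\setminus\overline{D_\delta}$.

These components are smooth up to $\partial D_\delta$ from outside, with zero normal derivative. If a linear combination were constant on one of the spheres of $\partial D_\delta$, uniqueness in the Cauchy problem would make it constant in $\Omega\setminus\overline{D_\delta}$. So the restriction of $U^\delta$ to each sphere satisfies the hypothesis on $F$ in Lemma \ref{rearrange}.

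\emph{Step 2.} Apply that lemma on each sphere, with $g(\omega)=Z(s\rho_i\omega)$ and one common $\kappa$, which is fixed from now on. We obtain diffeomorphisms $\phi\colon\partial D_s\to\partial D_\delta$ for which $U^\delta\circ\phi$ approaches $c_i+\kappa Z^*$ weakly-$*$ on the $i$-th sphere. By Poisson's formula, the harmonic extensions converge in $C^1(\overline{D_t})$. Fix $\phi$ so that the harmonic extension $\bar U$ satisfies
\begin{equation}\label{Ubar}
\|\nabla(\kappa^{-1}\bar U-Z^*)\|_{L^2(D_t)}<\varepsilon/2 .
\end{equation}
Using the isotopies on concentric spheres and an increasing change of the radius, extend $\phi$ to a diffeomorphism $\Phi\colon\overline\Omega\setminus D_s\to\overline\Omega\setminus D_\delta$ which is the identity outside $D_T$. Outside $D_s$ put
\[
\bar U=U^\delta\circ\Phi,\qquad A=|\det D\Phi|\,(\sigma_1\circ\Phi)\,D\Phi^{-1}D\Phi^{-T}.
\]
By change of variables, $\bar U$ consists of the potentials for $A$ with $D_s$ insulated.

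\emph{Step 3.} Extend $A$ to $D_s$ by a scalar constant $\eta>0$. If $d$ is the difference between a potential of the resulting tensor conductivity and the corresponding component $\bar u$ of $\bar U$, then
\[
\int_{\Omega\setminus D_s}A\nabla d\cdot\nabla d+b(d,d)
=-\eta\int_{D_s}(\nabla\bar u+\nabla d)\cdot\nabla d\le\frac\eta4\int_{D_s}|\nabla\bar u|^2 .
\]
Since $d$ is harmonic in $D_s$, it tends to zero in $H^1(\Omega)$ as $\eta\to0$. Fix $\eta$ so small that \eqref{Ubar} holds for the new potentials.

\emph{Step 4.} Replace $A$ in the shells $D_T\setminus\overline{D_s}$ by the scalar conductivities of Theorem \ref{hom}. Approximate each of these almost everywhere, with uniform bounds, by smooth conductivities equal to $\eta$ on $D_s$ and to $\sigma_0$ outside $D_T$. In both limits the potentials converge weakly in $H^1(\Omega)$. They are harmonic in $D_s$, so they converge in $C^1(\overline{D_t})$. The result follows.
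\end{pf}

We also need a construction in the whole space. Let $\dot H^1$ be the completion of $C_c^\infty(\R^3)$ in the norm $\|\nabla v\|_{L^2}$. For a conductivity $\sigma$ on $\R^3$ which equals $1$ outside a compact set, let $e[\sigma]=(e_1,\dots,e_N)$ be the unique solution of
\[
\nabla\cdot\big(\sigma\nabla(Z_j+e_j)\big)=0\ \hbox{ in }\R^3,\qquad e_j\in\dot H^1 .
\]

\begin{proposition}\label{approxcloak}
Let $\gamma\in C^\infty(\overline{\Ba_1})$ be positive and axisymmetric, and let $t>1$ and $\varepsilon>0$. There is a smooth positive axisymmetric $\sigma$ on $\R^3$, equal to $\gamma$ in $\Ba_1$ and to $1$ outside $\Ba_t$, such that $\|\nabla e[\sigma]\|_{L^2(\R^3\setminus\Ba_t)}<\varepsilon$.
\end{proposition}

\begin{pf}
Let $\sigma^\delta=\delta^{-1}\gamma(\cdot/\delta)$ in $\Ba_\delta$ and $\sigma^\delta=1$ elsewhere. For small $\delta$ we have $\sigma^\delta\ge1$. Put $\zeta_j=\chi(\cdot/\delta)Z_j$, where $\chi\in C_c^\infty(\Ba_2)$ equals $1$ on $\Ba_1$. Since $Z_j-\zeta_j$ vanishes in $\Ba_\delta$,
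\[
\nabla\cdot\big(\sigma^\delta\nabla(e_j[\sigma^\delta]+\zeta_j)\big)=\Delta\zeta_j .
\]
Hence $\|\nabla e_j[\sigma^\delta]\|_{L^2}\le2\|\nabla\zeta_j\|_{L^2}\to0$. Fix $\delta<1$ with $\|\nabla e[\sigma^\delta]\|_{L^2}<\varepsilon$.

Choose $s\in(1,t)$. Let $g$ be continuous, with $g(r)=\delta r$ on $[0,1]$, $g$ affine on $[1,s]$, and $g(r)=r$ for $r\ge s$. Pull back $\sigma^\delta$ by the map $x\mapsto g(|x|)x/|x|$, as in Step 2 above. The resulting tensor $A$ equals $\gamma$ in $\Ba_1$ and $1$ outside $\Ba_s$, and $e[A]=e[\sigma^\delta]$ outside $\Ba_s$. In the remaining shell its radial and tangential eigenvalues are
\[
\alpha=\frac{g^2}{r^2g'},\qquad\beta=g' .
\]
Here $\alpha\le\beta$, because $g/r\le1\le g'$.

Replace $A$ in the shell by the radial scalar conductivities of Theorem \ref{hom}. Then smooth them, using radial cutoffs and a smooth axisymmetric extension of $\gamma$. In both limits the functions $e$ converge weakly in $\dot H^1$. They are harmonic for $|x|>s$, so they converge in $C^1$ near $\partial\Ba_t$. Consequently the quantities $\int_{|x|>t}|\nabla e_j|^2=-\int_{\partial\Ba_t}e_j\partial_re_j$ converge, which proves the proposition.
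\end{pf}

\section{Exact control of the potentials}

We now remove the errors in Propositions \ref{approx} and \ref{approxcloak}. Linearizing the conductivity equation at $\sigma=1$, $u_j=Z_j$ gives
\begin{equation}\label{lin}
\nabla\cdot(\nabla w_j+h\nabla Z_j)=0,\qquad j=1,\dots,N .
\end{equation}
The same function $h$ must serve in all $N$ equations. The next lemma produces solutions by differentiation alone, so that they can be cut off freely.

\begin{lemma}\label{operators}
There are differential operators $R_1,\dots,R_N$ with polynomial coefficients, which preserve axisymmetry and have the following properties.
\begin{enumerate}
\item[(a)] For every smooth $\psi$, the functions $h=\Delta^N\psi$ and $w_j=-R_j\psi$ satisfy \eqref{lin}.
\item[(b)] If $H=\Delta^{N-j}\psi$ is harmonic, then $R_i\psi=0$ for $i<j$, and $R_j\psi=c_j\partial_3^jH$ with a constant $c_j\ne0$.
\end{enumerate}
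\end{lemma}

\begin{pf}
Define
\[
Y_{j,k}=2^k\sum_{i_0,\dots,i_k=1}^3(\partial_{i_0}\cdots\partial_{i_k}Z_j)\,\partial_{i_0}\cdots\partial_{i_k},
\qquad
R_j=\sum_{k=0}^{j-1}(-1)^kY_{j,k}\,\Delta^{N-1-k}.
\]
The coefficients of $Y_{j,k}$ are harmonic, so $\Delta Y_{j,k}=Y_{j,k}\Delta+Y_{j,k+1}$. Also $Y_{j,j}=0$, because $Z_j$ has degree $j$. Therefore the sum for $\Delta R_j$ telescopes, and
\[
\Delta R_j\psi=Y_{j,0}\Delta^N\psi=\nabla Z_j\cdot\nabla h=\nabla\cdot(h\nabla Z_j).
\]
This is (a). The operators $\Delta$ and $Y_{j,0}$ commute with rotations about the $x_3$-axis, and hence so do $Y_{j,k}$ and $R_j$.

In the situation of (b), $\Delta^{N-1-k}\psi=0$ for $k\le j-2$. Thus $R_i\psi=0$ for $i<j$, and
\[
R_j\psi=(-1)^{j-1}Y_{j,j-1}H=(-2)^{j-1}j!\,Z_j(\partial)H .
\]
If $a_j\neq0$ is the leading coefficient of $P_j$, then $Z_j-a_jx_3^j$ is divisible by $|x|^2$. Hence $Z_j(\partial)H=a_j\partial_3^jH$.
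\end{pf}

For functions harmonic in a shell centered at the origin, the quantity
\[
W(v,w)=\int_{|x|=r}(w\,\partial_rv-v\,\partial_rw)\,dS
\]
does not depend on $r$. We call an $N$-tuple $e$ of such functions \emph{reciprocal} if
\begin{equation}\label{recip}
W(e_j,Z_0)=0\quad\hbox{and}\quad W(e_j,Z_k)=W(e_k,Z_j),\qquad1\le j,k\le N .
\end{equation}
Adding constants to the $e_j$ does not affect this property.

If $\sigma=1$ outside a ball $\Ba_r$, then $e[\sigma]$ is reciprocal outside $\overline{\Ba_r}$. Indeed Green's formula gives $W(Z_j+e_j,1)=0$ and $W(Z_j+e_j,Z_k+e_k)=0$. Moreover $W(Z_j,Z_k)=0$, and $W(e_j,e_k)=0$ by the decay at infinity.

\begin{lemma}\label{onto}
Let $S=\{|x|\le1\}$ or $S=\{1\le|x|\le2\}$, and let $e_1,\dots,e_N\in C^\infty(S)$ be harmonic. In the case of the shell, assume that $e$ is axisymmetric and reciprocal. Then there is $\Psi\in C^\infty(S)$, axisymmetric in the case of the shell, such that
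\[
\Delta^N\Psi=0,\qquad R_j\Psi=e_j\quad(1\le j\le N),\qquad\|\Psi\|_{L^\infty(S)}\le C\|e\|_{C^{m_0}(S)} .
\]
The constants $C$ and $m_0$ depend only on $N$.
\end{lemma}

\begin{pf}
Let $\mathcal E$ be the space of tuples $e$ in the statement. Let $\mathcal P$ be the space of solutions of $\Delta^N\Psi=0$ in $C^\infty(S)$, axisymmetric in the case of the shell. Both are Fr\'echet spaces in the $C^\infty(S)$ topology.

We first check that $R=(R_1,\dots,R_N)$ maps $\mathcal P$ into $\mathcal E$. By Lemma \ref{operators}(a), each $R_j\Psi$ is harmonic. In the case of the shell, choose a smooth $\chi$ equal to $0$ near the inner sphere and to $1$ near the outer sphere. Then $h=\Delta^N(\chi\Psi)$ vanishes near $\partial S$, and Green's formula gives
\[
W(R_j\Psi,Z_k)=\int_SZ_k\,\Delta R_j(\chi\Psi)=\int_SZ_k\nabla\cdot(h\nabla Z_j)=-\int_Sh\,\nabla Z_j\cdot\nabla Z_k .
\]
This is symmetric in $j,k$ and vanishes for $k=0$, so $R\Psi$ is reciprocal.

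Next we prove that $R$ is onto. Suppose that $d\in\mathcal E$ and $d_i=0$ for all $i<j$. We claim that $d_j=c_j\partial_3^jH$ for some harmonic $H\in C^\infty(S)$, axisymmetric in the case of the shell.

On the ball, every harmonic $v\in C^\infty(S)$ is the $x_3$-derivative of the harmonic function
\[
\int_0^{x_3}v(x_1,x_2,\tau)\,d\tau+g(x_1,x_2).
\]
Here $g$ is smooth on the closed unit disc and solves $\Delta g=-\partial_3v(x_1,x_2,0)$. Applying this $j$ times proves the claim.

On the shell, expand in polar coordinates,
\[
d_j=\sum_{k\ge0}\big(\alpha_kr^k+\beta_kr^{-k-1}\big)P_k(\cos\theta).
\]
Such a series is smooth on the closed shell exactly when $2^k\alpha_k$ and $\beta_k$ decay faster than every power of $k$. Orthogonality gives $W(d_j,Z_k)=-4\pi\beta_k$. Since $d_k=0$ for $1\le k<j$, condition \eqref{recip} yields $\beta_0=\dots=\beta_{j-1}=0$. The identities
\[
\partial_3(r^{k+1}P_{k+1})=(k+1)r^kP_k,\qquad\partial_3(r^{-k-1}P_{k})=-(k+1)\,r^{-k-2}P_{k+1}
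\]
now allow us to integrate the series $j$ times term by term, and the rapid decay is preserved. This proves the claim.

By solving $N-j$ Dirichlet problems we find $\Psi_j\in\mathcal P$ with $\Delta^{N-j}\Psi_j=H$. By Lemma \ref{operators}(b), the first $j$ components of $d-R\Psi_j\in\mathcal E$ vanish. Starting from $d=e$ and taking $j=1,\dots,N$ in turn, we obtain $e=R(\Psi_1+\dots+\Psi_N)$.

Finally, $R\colon\mathcal P\to\mathcal E$ is continuous and onto, hence open. The image of $\{\|\Psi\|_{L^\infty}<1\}$ therefore contains a set $\{e\in\mathcal E:\|e\|_{C^{m_0}}<c\}$. The estimate follows by homogeneity.
\end{pf}

The substitution $e_j\mapsto\lambda^{-j}e_j(\lambda\,\cdot)$, $\Psi\mapsto\lambda^{-2N}\Psi(\lambda\,\cdot)$ preserves \eqref{recip} and the equations $R_j\Psi=e_j$. So Lemma \ref{onto} also holds on $\lambda S$, uniformly for $\lambda$ in compact subsets of $(0,\infty)$.

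\begin{lemma}\label{correction}
Let $r$ range over a compact subset of $(0,\infty)$, and let $0<\delta\le r/8$. Consider either
\[
G=\Ba_r,\quad G'=\Ba_{r-4\delta},\qquad\hbox{or}\qquad G=\{|x|>r\},\quad G'=\{|x|>r+4\delta\}.
\]
Let $e$ be an $N$-tuple of harmonic functions in $G$ with $\varepsilon=\|\nabla e\|_{L^2(G)}<\infty$. In the exterior case assume that $e$ is axisymmetric and reciprocal. Then \eqref{lin} has a smooth solution $(h,w)$ on $\R^3$, supported in $G$, such that $h=0$ and $\nabla w=-\nabla e$ in $G'$, and
\[
\|h\|_{C^m(\R^3)}\le C_m\delta^{-m-q}\varepsilon\quad(m\ge0),\qquad\|\nabla(e+w)\|_{L^2(G)}\le C\delta^{-q}\varepsilon .
\]
The exponent $q$ depends only on $N$. In the exterior case $h$ is axisymmetric.
\end{lemma}

\begin{pf}
Let $S=\{|x|\le r-\delta\}$ in the interior case, and $S=\{r+\delta\le|x|\le2(r+\delta)\}$ in the exterior case. Subtract from $e$ its value at a point of $S$. Interior estimates for the harmonic function $\nabla e$ then give $\|e\|_{C^{m_0}(S)}\le C\delta^{-m_0-2}\varepsilon$. Take $\Psi$ from Lemma \ref{onto}. Since $\Delta^N\Psi=0$, interior estimates give
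\[
|\nabla^m\Psi|\le C_m\delta^{-m-m_0-2}\varepsilon
\]
at all points of $S$ whose distance from $\partial S$ is at least $\delta$.

Choose a radial cutoff $\chi$ on $G$ with $|\nabla^m\chi|\le C_m\delta^{-m}$, which vanishes within distance $2\delta$ of $\partial G$ and equals $1$ at distances at least $3\delta$. On $S$ put
\[
h=\Delta^N(\chi\Psi),\qquad w_j=-R_j(\chi\Psi).
\]
At distances greater than $3\delta$ from $\partial G$ these functions are $h=0$ and $w=-e$. Use the latter formulas on the rest of $G'$, and extend by zero elsewhere. Lemma \ref{operators}(a) gives \eqref{lin}, and the estimates follow from the Leibniz rule.
\end{pf}

\begin{proposition}\label{newton}
\begin{enumerate}
\item[(i)] Let $0<t'<t\le T$ and $K\ge1$. There is $\varepsilon_*>0$, depending only on $N,K,t,t'$ and the radii $\rho_1,\dots,\rho_M$, with the following property. Let $\sigma$ be a smooth conductivity equal to a constant $\eta$ on $D_t$, and let $Q$ be an invertible $N\times N$ matrix with $\|Q\|\|Q^{-1}\|\le K$. If
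\[
\|\nabla(QU[\sigma]-Z^*)\|_{L^2(D_t)}<\varepsilon_*,
\]
then there is a smooth conductivity $\sigma_*$, equal to $\sigma$ outside $D_t\setminus D_{t'}$, such that
\[
\tfrac12\sigma\le\sigma_*\le\tfrac32\sigma,\qquad\nabla(QU[\sigma_*])=\nabla Z^*\ \hbox{ in }D_{t'} .
\]
\item[(ii)] Let $0<t<t'\le2t$. There is $\varepsilon_*>0$, depending only on $N,t,t'$, with the following property. Let $\sigma$ be smooth, positive and axisymmetric on $\R^3$, with $\sigma=1$ outside $\Ba_t$ and $\|\nabla e[\sigma]\|_{L^2(\R^3\setminus\Ba_t)}<\varepsilon_*$. Then there is a smooth positive axisymmetric $\sigma_*$, equal to $\sigma$ outside $\Ba_{t'}\setminus\Ba_t$, such that $e[\sigma_*]=0$ outside $\Ba_{t'}$.
\end{enumerate}
\end{proposition}

\begin{pf}
In both parts put $t_n=t'+2^{-n}(t-t')$ and $\sigma^{(0)}=\sigma$.

(i) Suppose that $\sigma^{(n)}$ has been constructed and equals $\eta$ on $D_{t_n}$. Then $e=QU[\sigma^{(n)}]-Z^*$ is harmonic in $D_{t_n}$. Let $\varepsilon_n=\|\nabla e\|_{L^2(D_{t_n})}$. Apply Lemma \ref{correction} in each ball, with $r=\rho_it_n$ and $\delta=\rho_i(t_n-t_{n+1})/4$. We obtain $h_n$ and $w$, compactly supported in $D_{t_n}$. Provided that $|h_n|\le1/2$, define
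\[
\sigma^{(n+1)}=\sigma^{(n)}+\eta h_n,\qquad d=U[\sigma^{(n+1)}]-U[\sigma^{(n)}]-Q^{-1}w .
\]
Then $\sigma^{(n+1)}=\eta$ on $D_{t_{n+1}}$. Since $\sigma^{(n)}=\eta$ on the support of $w$,
\begin{multline*}
\sigma^{(n+1)}\nabla\big(U[\sigma^{(n)}]+Q^{-1}w\big)-\sigma^{(n)}\nabla U[\sigma^{(n)}]\\
=\eta Q^{-1}(\nabla w+h_n\nabla Z^*)+\eta h_nQ^{-1}\nabla(e+w).
\end{multline*}
The first term on the right is compactly supported and divergence free, so it is orthogonal to all gradients. Also $w$ vanishes near $\partial\Omega$. Hence, if $V_j$ and $b_j$ belong to the $j$-th experiment, we have $d_j\in V_j$ and
\begin{equation}\label{quad}
\int_\Omega\sigma^{(n+1)}\nabla d_j\cdot\nabla v+b_j(d_j,v)=-\eta\int_{D_{t_n}}h_n\nabla\big(Q^{-1}(e+w)\big)_j\cdot\nabla v,\qquad v\in V_j .
\end{equation}
Take $v=d_j$. On the left discard $b_j$ and the integral outside $D_{t_n}$, and use $\sigma^{(n+1)}\ge\eta/2$ in $D_{t_n}$. This gives
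\[
\|\nabla d\|_{L^2(D_{t_n})}\le2\|Q^{-1}\|\,\|h_n\|_{L^\infty}\|\nabla(e+w)\|_{L^2(D_{t_n})}.
\]
This estimate involves neither $\eta$, nor the conductivity outside $D_{t_n}$, nor the experiments.

The new error is $QU[\sigma^{(n+1)}]-Z^*=e+w+Qd$, and its gradient in $D_{t_{n+1}}$ is $Q\nabla d$. Since $\delta$ is a fixed multiple of $2^{-n}$ in each ball, Lemma \ref{correction} provides $L\ge2$, depending only on the stated quantities, such that
\begin{equation}\label{rec}
\|h_n\|_{L^\infty}\le L^{n+1}\varepsilon_n,\qquad\varepsilon_{n+1}\le L^{n+1}\varepsilon_n^2 .
\end{equation}
Let $\varepsilon_*=1/(2L^2)$. By induction,
\[
\varepsilon_n\le L^{-n-2}\,2^{-2^n}\qquad\hbox{and}\qquad|h_n|\le1/2,
\]
so the construction continues indefinitely. For every $m$,
\[
\sum_n\|h_n\|_{C^m}\le C_m\sum_n2^{n(m+q)}\varepsilon_n<\infty .
\]
Thus $\sigma_*=\sigma+\eta\sum_nh_n$ is smooth. The $h_n$ are supported in the disjoint sets $D_{t_n}\setminus D_{t_{n+1}}$, which gives the stated support and bounds. Since $\sigma^{(n)}\to\sigma_*$ uniformly, the potentials converge in $H^1(\Omega)$. As $\varepsilon_n\to0$, the gradient of $QU[\sigma_*]-Z^*$ vanishes in $D_{t'}$.

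(ii) Use the same iteration with $\eta=1$, $Q=I$, the potentials $Z+e[\sigma^{(n)}]$, and the regions $\{|x|>t_n\}$ in place of $D_{t_n}$. If $\sigma^{(n)}$ is axisymmetric and equals $1$ for $|x|>t_n$, then $e=e[\sigma^{(n)}]$ is axisymmetric by uniqueness, and it is reciprocal by the observation after \eqref{recip}. The exterior case of Lemma \ref{correction} therefore applies, with $\delta=(t_{n+1}-t_n)/4\le t_n/8$, and $\sigma^{(n+1)}=\sigma^{(n)}+h_n$ is again axisymmetric.

The function $d=e[\sigma^{(n+1)}]-e-w$ belongs to $\dot H^1$ up to an additive constant. The computation above gives
\[
\nabla\cdot(\sigma^{(n+1)}\nabla d_j)=-\nabla\cdot\big(h_n\nabla(e_j+w_j)\big)\quad\hbox{in }\R^3 .
\]
This replaces \eqref{quad} and yields \eqref{rec}. In the limit $\nabla e[\sigma_*]=0$ for $|x|>t'$, and so $e[\sigma_*]=0$ there by the decay at infinity.
\end{pf}

We can now prove the two exact control theorems.

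\begin{theorem}\label{normal}
Let $N$ experiments be given, and let $0<t<T$. There is a smooth conductivity, constant on $D_t$ and equal to $\sigma_0$ outside $D_T$, such that in each ball $\Ba(p_i,t\rho_i)$ each of the $N$ potentials is a linear combination of $Z_0(x-p_i),\dots,Z_N(x-p_i)$.
\end{theorem}

\begin{pf}
Consider all smooth conductivities equal to $\sigma_0$ outside $D_T$. Let $N'\le N$ be the largest dimension, modulo constants, of the span of their $N$ potentials. If $N'=0$, any such conductivity that is constant on $D_t$ will do.

Otherwise choose a conductivity $\sigma_1$ in this class and $N'$ of the experiments whose potentials for $\sigma_1$ are independent modulo constants. Fix $s\in(t,T)$. Let $\varepsilon_*$ be the threshold of Proposition \ref{newton}(i) for these $N'$ experiments, for $K=1$, and for passing from $D_s$ to $D_t$. Proposition \ref{approx} achieves this threshold with $Q=\kappa^{-1}I$. We obtain $\sigma_*$ for which the selected potentials equal $\kappa Z_1^*,\dots,\kappa Z_{N'}^*$, up to additive constants, in each ball of $D_t$.

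These potentials are independent modulo constants. By the maximality of $N'$, every other potential for $\sigma_*$ is a linear combination of them and of the constant $1$.
\end{pf}

\begin{theorem}\label{cloak}
Let $\gamma\in C^\infty(\overline{\Ba_1})$ be positive and axisymmetric, and let $t'>1$. There are smooth axisymmetric functions $\hat\sigma>0$ and $v_1,\dots,v_N$ on $\R^3$ such that $\nabla\cdot(\hat\sigma\nabla v_j)=0$ and
\[
\hat\sigma=\gamma\ \hbox{ in }\Ba_1,\qquad\hat\sigma=1\ \hbox{ and }\ v_j=Z_j\ \hbox{ outside }\Ba_{t'} .
\]
\end{theorem}

\begin{pf}
Choose $t\in(1,t')$ with $t'\le2t$. Apply Proposition \ref{approxcloak} with the threshold of Proposition \ref{newton}(ii), and let $\hat\sigma$ be the resulting conductivity $\sigma_*$. The functions $v_j=Z_j+e_j[\hat\sigma]$ are smooth by elliptic regularity and axisymmetric by uniqueness.
\end{pf}

\section{Non-uniqueness of the conductivity}

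\begin{definition}
Two smooth conductivities are \emph{indistinguishable} by a collection of experiments if they coincide near $\partial\Omega$ and, for each experiment, their potentials coincide near $\partial\Omega$ and their fields \eqref{BS} coincide in all of $\R^3$.
\end{definition}

Indistinguishable conductivities give the same voltage and current on the whole boundary. The contribution of the electrodes and lead wires to the magnetic field, which is omitted from \eqref{BS}, is therefore also the same.

\begin{lemma}\label{replace}
Let $t>1$, and let a smooth conductivity $\sigma$ equal a constant $\eta$ in $\Ba(p,t\rho)\subset\Omega$. Suppose that every potential of a given collection of experiments is a linear combination of $Z_0(x-p),\dots,Z_N(x-p)$ in this ball. Let $\gamma$ be smooth and positive on $\overline{\Ba(p,\rho)}$, with $\gamma(p+\cdot)$ axisymmetric. Then there is a smooth conductivity $\tilde\sigma$, indistinguishable from $\sigma$, with $\tilde\sigma=\gamma$ in $\Ba(p,\rho)$. The conductivity and the potentials are unchanged outside $\Ba(p,t\rho)$.
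\end{lemma}

\begin{pf}
Write $y=(x-p)/\rho$ and fix $t'\in(1,t)$. Take $\hat\sigma$ and $v_k$ from Theorem \ref{cloak}, applied to $\eta^{-1}\gamma(p+\rho y)$. In $\Ba(p,t\rho)$ each potential has the form $u=a_0+\sum_{k=1}^Na_kZ_k(y)$. In this ball put
\[
\tilde\sigma=\eta\,\hat\sigma(y),\qquad\tilde u=a_0+\sum_{k=1}^Na_kv_k(y),
\]
and elsewhere put $\tilde\sigma=\sigma$ and $\tilde u=u$. Let $\tilde J=-\tilde\sigma\nabla\tilde u$. Then $\tilde u-u$ and $\tilde J-J$ are smooth and compactly supported in the ball, and $\tilde J-J$ is divergence free. Hence $\tilde u$ satisfies \eqref{weak} for $\tilde\sigma$, and it is the potential of the same experiment.

In the ball, the horizontal gradients of $\tilde\sigma$ and $\tilde u$ are both multiples of $(y_1,y_2)$. Therefore
\[
\partial_1\tilde J_2-\partial_2\tilde J_1=\partial_2\tilde\sigma\,\partial_1\tilde u-\partial_1\tilde\sigma\,\partial_2\tilde u=0
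\]
there. The same holds for $J$, because $\sigma$ is constant in the ball. Thus $\partial_1(\tilde J-J)_2-\partial_2(\tilde J-J)_1=0$ in $\R^3$, and \eqref{BS} gives $\tilde B_z=B_z$.
\end{pf}

The following is the main result of the paper.

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain, let $\sigma_0$ be a smooth conductivity, and let finitely many experiments be given. Let $D\subset\Omega$ be a finite union of disjoint closed balls, and let $O\subset\Omega$ be an open neighborhood of $D$.

Consider the positive functions $\gamma\in C^\infty(D)$ which, on each ball, are invariant under rotations about the vertical line through its center. To each such $\gamma$ one can assign a smooth conductivity $\sigma_\gamma$ with
\[
\sigma_\gamma=\gamma\ \hbox{ on }D,\qquad\sigma_\gamma=\sigma_0\ \hbox{ outside }O,
\]
in such a way that all the $\sigma_\gamma$ are indistinguishable from one another.
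\end{theorem}

\begin{pf}
In the notation of Section 2, write $D=\overline{D_1}$. Choose $T>1$ such that the enlarged closed balls are disjoint and contained in $O$, and fix $t\in(1,T)$. Let $\sigma$ be the conductivity of Theorem \ref{normal}, which does not depend on $\gamma$. Apply Lemma \ref{replace} in each ball of $D_t$ in turn. This is possible because each application leaves the conductivity and the potentials in the other balls unchanged. The resulting conductivity $\sigma_\gamma$ is indistinguishable from $\sigma$.
\end{pf}

\begin{corollary}\label{pictures}
Let finitely many experiments be given, let $\mathcal F$ be an equicontinuous family of positive functions on $\overline\Omega$, and let $\varepsilon>0$. There are a set $E\subset\Omega$ of measure less than $\varepsilon$ and mutually indistinguishable smooth conductivities $\sigma_g$, $g\in\mathcal F$, equal to $\sigma_0$ near $\partial\Omega$, such that
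\[
|\sigma_g-g|<\varepsilon\quad\hbox{in }\Omega\setminus E,\qquad\hbox{for every }g\in\mathcal F .
\]
\end{corollary}

\begin{pf}
By Vitali's theorem, finitely many disjoint closed balls in $\Omega$ cover it up to a set $E$ of measure less than $\varepsilon$. They can be taken so small that every $g\in\mathcal F$ oscillates by less than $\varepsilon$ on each. Apply Theorem \ref{main}, with $\overline O\subset\Omega$ and with $\gamma$ equal on each ball to the value of $g$ at its center.
\end{pf}

The family $\mathcal F$ need not be bounded. Taking it to consist of all positive constants shows that a set of conductivities with the same data can be unbounded in $L^1(\Omega)$.

Theorem \ref{main} gives no bound on the conductivity in the coatings $O\setminus D$. For the two currents used in practice, non-uniqueness already occurs at a contrast which is independent of the body and of the electrodes.

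\begin{theorem}\label{contrast}
There is an absolute constant $\Lambda$ with the following property. Let $\sigma_0$ be a smooth conductivity, and consider two experiments whose potentials for $\sigma_0$ are linearly independent modulo constants. For every nonempty open set $O\subset\Omega$ there are indistinguishable smooth conductivities $\sigma,\tilde\sigma$, equal to $\sigma_0$ outside $O$, such that $\tilde\sigma=2\sigma$ in some ball and
\[
\Lambda^{-1}\sigma_0\le\sigma,\tilde\sigma\le\Lambda\sigma_0\quad\hbox{in }\Omega .
\]
\end{theorem}

\begin{pf}
Throughout the proof $N=2$.

\emph{Step 1.} For a vector $\xi$ and a conductivity $s$ equal to $1$ outside $\Ba_2$, let $v^\xi[s]\in\xi\cdot x+\dot H^1$ solve $\nabla\cdot(s\nabla v)=0$ in $\R^3$. Its restriction to $\Ba_3$ is the potential of an experiment on $\Ba_3$. Namely, take $V=H^1(\Ba_3)$, let $b$ be the Dirichlet form of the decaying harmonic extensions to $\R^3\setminus\Ba_3$, and put
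\[
\ell(v)=b(\xi\cdot x,v)+\int_{\partial\Ba_3}v\,\partial_r(\xi\cdot x)\,dS .
\]

Let $\varepsilon_*$ be the threshold of Proposition \ref{newton}(i) for $K=1$ and for passing from $\Ba_1$ to $\Ba_{1/2}$. For each orthonormal pair $(\xi_1,\xi_2)$, Proposition \ref{approx} provides a conductivity and a number $\kappa$ for which the error is less than $\varepsilon_*$. Since $v^\xi[s]$ is linear in $\xi$, the same choice works for all nearby pairs. By compactness, finitely many choices serve all orthonormal pairs.

Proposition \ref{newton}(i) now gives an absolute constant $\Lambda_1$ with the following property. For every orthonormal pair there are $\kappa>0$ and a smooth $s$, constant in $\Ba_{1/2}$ and equal to $1$ outside $\Ba_2$, such that
\begin{equation}\label{model}
\Lambda_1^{-1}\le s\le\Lambda_1,\qquad\nabla v^{\xi_j}[s]=\kappa\nabla Z_j\ \hbox{ in }\Ba_{1/2},\quad j=1,2 .
\end{equation}

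\emph{Step 2.} Let $(u_1,u_2)=U[\sigma_0]$. There is $p\in O$ at which $\nabla u_1$ and $\nabla u_2$ are linearly independent. To see this, note that by unique continuation $\nabla u_1\ne0$ somewhere in $O$. If the gradients were dependent throughout $O$, then $u_2=F(u_1)$ near such a point, and the equation would give $F''=0$. By unique continuation $u_2$ would be an affine function of $u_1$ in $\Omega$, contrary to the hypothesis.

Choose an invertible matrix $Q$ such that the gradients of the components of $QU[\sigma_0]$ at $p$ form an orthonormal pair $(\xi_1,\xi_2)$. Take $s$ and $\kappa$ from Step 1. Let $\chi\in C_c^\infty(\Ba_2)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $\Ba_1$. For small $\lambda>0$ put
\[
\sigma^\lambda(x)=s(y)\big[\chi(y)\sigma_0(p)+(1-\chi(y))\sigma_0(x)\big],\qquad y=\frac{x-p}{\lambda}.
\]
This conductivity is constant for $|y|<1/2$, equals $\sigma_0$ outside $O$, and lies between $\sigma_0/(2\Lambda_1)$ and $2\Lambda_1\sigma_0$.

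Since $\sigma^\lambda-\sigma_0$ is bounded and supported in $\overline{\Ba(p,2\lambda)}$, the energy estimate gives
\[
\|\nabla U[\sigma^\lambda]-\nabla U[\sigma_0]\|_{L^2(\Omega)}\le C\lambda^{3/2}.
\]
So the fields $y\mapsto Q(\nabla U[\sigma^\lambda]-\nabla U[\sigma_0])(p+\lambda y)$, extended by zero, are bounded in $L^2(\R^3)$. Every weak limit as $\lambda\to0$ is curl free, and hence has the form $(\nabla e_1,\nabla e_2)$ with $e_j\in\dot H^1$. Passing to the limit in the equation gives $\nabla\cdot(s(\xi_j+\nabla e_j))=0$, so that $\xi_j\cdot y+e_j=v^{\xi_j}[s]$. By \eqref{model},
\[
\kappa^{-1}Q(\nabla U[\sigma^\lambda])(p+\lambda y)\to\nabla Z(y)
\]
weakly in $L^2(\Ba_{1/2})$. These functions are harmonic, so the convergence is uniform on $\Ba_{1/4}$.

\emph{Step 3.} In the variable $y$, the two experiments become experiments on $(\Omega-p)/\lambda$. Apply Proposition \ref{newton}(i) there, with the matrix $(\kappa\lambda)^{-1}Q$, to pass from $\Ba_{1/4}$ to $\Ba_{1/8}$. The threshold depends only on $\|Q\|\|Q^{-1}\|$ and not on $\lambda$, so it is met when $\lambda$ is small. Call the resulting conductivity $\sigma$. It lies between $\sigma_0/(4\Lambda_1)$ and $3\Lambda_1\sigma_0$, and equals a constant $\eta$ in $\Ba(p,\lambda/8)$.

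Finally apply Lemma \ref{replace} with $\rho=\lambda/16$, $t=2$ and $\gamma=2\eta$. The ratio $\tilde\sigma/\sigma$ is a translated and rescaled copy of one fixed function, the $\hat\sigma$ of Theorem \ref{cloak} for $N=2$, $\gamma\equiv2$ and $t'=3/2$. It is therefore bounded above and below by absolute positive constants.
\end{pf}

Letting $O$ shrink to a point shows that, for two such experiments, $\sigma_0$ is a limit in every $L^p(\Omega)$, $p<\infty$, of uniformly elliptic smooth conductivities that are not determined by their data.

\begin{remark}\label{scope}
The experiments are fixed first, and the conductivities depend on them. The contrast is not claimed to be small, and the proof gives no numerical value for $\Lambda$.

The harmonic $B_z$ algorithm inverts a matrix with determinant $\partial_1u_1\,\partial_2u_2-\partial_2u_1\,\partial_1u_2$. In our examples this determinant vanishes identically in the balls, for every pair of currents. The examples therefore do not address uniqueness under the extra hypothesis that it has no zeros. They show that no choice of finitely many experiments can secure that hypothesis, and that without some restriction on the conductivity uniqueness itself is false.
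\end{remark}

\begin{thebibliography}{99}

\bibitem{ABD} G. S. Alberti, G. Bal, M. Di Cristo, \textit{Critical points for elliptic equations with prescribed boundary conditions}, Arch. Ration. Mech. Anal. \textbf{226} (2017), 117--141.

\bibitem{AKLL} H. Ammari, H. Kang, H. Lee, M. Lim, \textit{Enhancement of near cloaking using generalized polarization tensors vanishing structures. Part I: The conductivity problem}, Comm. Math. Phys. \textbf{317} (2013), 253--266.

\bibitem{BMN} M. Briane, G. W. Milton, V. Nesi, \textit{Change of sign of the corrector's determinant for homogenization in three-dimensional conductivity}, Arch. Ration. Mech. Anal. \textbf{173} (2004), 133--150.

\bibitem{Cap} Y. Capdeboscq, \textit{On a counter-example to quantitative Jacobian bounds}, J. \'Ec. polytech. Math. \textbf{2} (2015), 171--178.

\bibitem{GH} D. Garmatter, B. Harrach, \textit{Magnet resonance electrical impedance tomography (MREIT): convergence and reduced basis approach}, arXiv:1711.03387.

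\bibitem{GKLU} A. Greenleaf, Y. Kurylev, M. Lassas, G. Uhlmann, \textit{Isotropic transformation optics: approximate acoustic and quantum cloaking}, New J. Phys. \textbf{10} (2008), 115024.

\bibitem{GLU} A. Greenleaf, M. Lassas, G. Uhlmann, \textit{On nonuniqueness for Calder\'on's inverse problem}, Math. Res. Lett. \textbf{10} (2003), 685--693.

\bibitem{IO} Y. Z. \.Ider, S. Onart, \textit{Algebraic reconstruction for 3D magnetic resonance--electrical impedance tomography (MREIT) using one component of magnetic flux density}, Physiol. Meas. \textbf{25} (2004), 281--294.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, \textit{Homogenization of Differential Operators and Integral Functionals}, Springer, Berlin, 1994.

\bibitem{Joy} M. L. Joy, G. C. Scott, M. Henkelman, \textit{In vivo detection of applied electric currents by magnetic resonance imaging}, Magn. Reson. Imaging \textbf{7} (1989), 89--94.

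\bibitem{KSVW} R. V. Kohn, H. Shen, M. S. Vogelius, M. I. Weinstein, \textit{Cloaking via change of variables in electric impedance tomography}, Inverse Problems \textbf{24} (2008), 015016.

\bibitem{KPSW} O. Kwon, H. Pyo, J. K. Seo, E. J. Woo, \textit{Mathematical framework for $B_z$-based MREIT model in electrical impedance imaging}, Comput. Math. Appl. \textbf{51} (2006), 817--828.

\bibitem{LSSW} J. J. Liu, J. K. Seo, M. Sini, E. J. Woo, \textit{On the convergence of the harmonic $B_z$ algorithm in magnetic resonance electrical impedance tomography}, SIAM J. Appl. Math. \textbf{67} (2007), 1259--1282.

\bibitem{LM} R. Lopez, A. Moradifam, \textit{Stability of current density impedance imaging}, arXiv:1905.12860.

\bibitem{Man} N. Mandache, \textit{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems \textbf{17} (2001), 1435--1444.

\bibitem{MaS} A. Marino, S. Spagnolo, \textit{Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}(x)D_j)$ con operatori $\sum D_j(\beta(x)D_j)$}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{23} (1969), 657--673.

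\bibitem{MS} C. Montalto, P. Stefanov, \textit{Stability of coupled-physics inverse problems with one internal measurement}, Inverse Problems \textbf{29} (2013), 125004.

\bibitem{MT} C. Montalto, A. Tamasan, \textit{Stability in conductivity imaging from partial measurements of one interior current}, Inverse Probl. Imaging \textbf{11} (2017), 339--353.

\bibitem{Mos} J. Moser, \textit{A new technique for the construction of solutions of nonlinear differential equations}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961), 1824--1831.

\bibitem{NTT} A. Nachman, A. Tamasan, A. Timonov, \textit{Recovering the conductivity from a single measurement of interior data}, Inverse Problems \textbf{25} (2009), 035014.

\bibitem{SW} J. K. Seo, E. J. Woo, \textit{Magnetic resonance electrical impedance tomography (MREIT)}, SIAM Rev. \textbf{53} (2011), 40--68.

\bibitem{SYWK} J. K. Seo, J.-R. Yoon, E. J. Woo, O. Kwon, \textit{Reconstruction of conductivity and current density images using only one component of magnetic field measurements}, IEEE Trans. Biomed. Eng. \textbf{50} (2003), 1121--1124.

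\bibitem{SSL} Y. Song, R. Sadleir, J. Liu, \textit{Convergence analysis of the harmonic $B_z$ algorithm with single injection current in MREIT}, arXiv:2202.07161.

\end{thebibliography}
\end{document}
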